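\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\oc{\mathcal{O}}
\def\qc{\mathcal{Q}}
\def\ic{\mathcal{I}}
\def\hc{\mathcal{H}}
\def\mf{\mathfrak{m}}
\def\Coh{\operatorname{Coh}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\sHom{\mathcal{H}om}
\def\sExt{\mathcal{E}xt}
\def\Dc{D^b_{\rm coh}}

\begin{document}

\title{\textbf{Algebraic Dimension and Derived Categories\\ of Coherent Analytic Sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal and Van den Bergh asked whether the bounded derived category of coherent sheaves on a compact complex manifold agrees with the category of bounded complexes with coherent cohomology, and they proved that it does for smooth surfaces. We give a sharp answer in terms of the algebraic dimension. First we prove that the two categories agree on every irreducible compact complex space $X$ with $a(X)\geq\dim X-2$. We then show that each smaller value of $a(X)$ occurs on a simply connected K\"ahler manifold where they differ. Finally we settle the question for all compact K\"ahler threefolds: the categories agree if and only if the threefold is not simple.

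\medskip
\noindent\textbf{Keywords.} Coherent analytic sheaf, derived category, algebraic dimension, Yoneda extension, simple K\"ahler manifold, complex torus
\end{abstract}

\section{Introduction}

On a noetherian scheme, the two natural definitions of the bounded derived category of coherent sheaves give the same result \cite{Ill71}. In \cite[\S5.2]{BVdB03}, Bondal and Van den Bergh proved the corresponding statement for smooth compact complex surfaces and left open the case of other compact complex manifolds.

Let us recall the problem. For a compact complex space $X$, let $D^b(\Coh X)$ be the bounded derived category of the abelian category of coherent sheaves. Let $\Dc(X)$ be the full subcategory of the derived category of all $\oc_X$-modules whose objects have bounded coherent cohomology. There is a natural functor
$$
\Phi_X: D^b(\Coh X)\longrightarrow \Dc(X),
$$
and one asks when it is an equivalence. The source depends only on the abelian category $\Coh X$. The target is where derived direct images live, and it is the category used in \cite{TV08,Blo10,BSW23}. The algebraic proof relies on extending coherent sheaves from open subsets, which is impossible on a complex space. Global locally free resolutions exist on smooth compact surfaces \cite{Sch82}, but not in general \cite{Voi02}.

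We denote by $a(X)$ the algebraic dimension. Our first result contains both the Moishezon case and the theorem of Bondal and Van den Bergh.

\begin{thm}
\label{main}
Let $X$ be a compact complex space, possibly singular or non-reduced. If $a(X_i)\geq\dim X_i-2$ for every irreducible component $X_i$ of $X_{\rm red}$, then $\Phi_X$ is an equivalence.
\end{thm}

\begin{cor}
\label{low}
The functor $\Phi_X$ is an equivalence for every compact complex space of dimension at most two, and for every compact complex threefold with a non-constant meromorphic function.
\end{cor}

The bound in Theorem \ref{main} cannot be lowered in any dimension.

\begin{thm}
\label{sharp}
For all integers $n\geq3$ and $0\leq a\leq n-3$, there is a simply connected compact K\"ahler manifold $X$ with $\dim X=n$ and $a(X)=a$ such that $\Phi_X$ is neither full nor essentially surjective.
\end{thm}

These examples are built from tori. Coherent sheaves on general tori were analysed by Voisin \cite{Voi02} and Verbitsky \cite{Ver08}. For a very general torus the failure of the comparison follows quickly from their work, and we claim no novelty for that case. We use their method in a slightly wider setting, since the next theorem requires tori with non-zero N\'eron--Severi group.

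A compact K\"ahler manifold is called \emph{simple} if a very general point lies on no proper subvariety of positive dimension. In dimension three, simplicity is the only obstruction.

\begin{thm}
\label{threefold}
Let $X$ be a smooth compact K\"ahler threefold. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\Phi_X$ is an equivalence;
\item $\Phi_X$ is full;
\item $\Phi_X$ is essentially surjective;
\item $X$ is not simple.
\end{enumerate}
\end{thm}

To prove Theorem \ref{main} we show that injective objects among the filtered colimits of coherent sheaves have no higher $\Ext$ groups in the category of all $\oc_X$-modules. This reduces to a problem on the generic fibre of a family of surfaces over a projective base. On a single surface one can use extensions by ideal sheaves of points, in the spirit of \cite{BVdB03}. A family of non-algebraic surfaces, however, may have no proper subvariety dominating the base. In that case we show that an obstruction would split every extension on the generic fibre, which contradicts Hodge theory on surfaces.

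Our arguments do not classify the manifolds with $a(X)\leq\dim X-3$ outside the case of K\"ahler threefolds. In particular we leave the following open.

\begin{question}
Is there a simple compact K\"ahler manifold of dimension at least four for which $\Phi_X$ is an equivalence?
\end{question}

\section{Technical preliminaries}

A \emph{variety} is a reduced and irreducible compact complex space. Manifolds are connected. Unless stated otherwise, $\Ext$ and $\sExt$ are computed in the category of all modules over the structure sheaf.

\subsection{Algebraic dimension}

A variety $W$ admits a dominant meromorphic map to $\mathbb{P}^{a(W)}$. We need the behaviour of $a$ under passage to subvarieties.

\begin{thm}[{\cite[\S3]{Uen75}}]
\label{ueno}
If $Z$ is a subvariety of a variety $W$, then
$$\dim Z-a(Z)\leq\dim W-a(W).$$
\end{thm}

\subsection{Effaceable classes}

Let $F$ and $G$ be coherent on $X$. A class in $\Ext^q(F,G)$ is \emph{effaceable} if it is killed by some monomorphism $G\to G'$ of coherent sheaves. The following criterion is standard; compare \cite[3.1.16]{BBD82}.

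\begin{lem}
\label{efface}
If all classes of positive degree are effaceable, then $\Phi_X$ is an equivalence. Otherwise $\Phi_X$ is neither full nor essentially surjective.
\end{lem}

\begin{proof}
Morphisms $F\to G[q]$ in $D^b(\Coh X)$ are Yoneda extensions. For $q>0$, each is killed by the first arrow of an exact sequence representing it. The Yoneda groups and the groups $\Ext^q(F,G)$ are $\delta$-functors in $G$ which agree in degree $0$. If both are effaceable, dimension shifting shows that they agree in every degree. Induction on the length of complexes then shows that $\Phi_X$ is fully faithful and essentially surjective.

Now let $\xi\in\Ext^q(F,G)$ be non-effaceable, with $q>0$. Then $q\geq2$ and $\xi$ is not a Yoneda class, so $\Phi_X$ is not full. The cone of $\xi$ has two cohomology sheaves $G$ and $F$, and its truncation triangle recovers $\xi$ up to automorphisms of $F$ and $G$. If the cone were isomorphic to a complex of coherent sheaves, $\xi$ would be a Yoneda class.
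\end{proof}

\subsection{Ind-coherent sheaves}

Let $\qc(X)$ be the full subcategory of $\oc_X$-modules which are filtered colimits of coherent sheaves. Since $X$ is compact, the functors $\sExt^q(F,-)$, $\Ext^q(F,-)$ and $R^qg_*$ commute with filtered colimits, for $F$ coherent and $g$ a holomorphic map of compact spaces. Hence $\qc(X)$ is the ind-category of $\Coh X$, and its inclusion into all modules is exact.

Ascending chains of coherent subsheaves of a coherent sheaf on $X$ are stationary. So $\qc(X)$ is a locally noetherian Grothendieck category, and we have the following facts from \cite{Gab62}:
\begin{enumerate}[\upshape (i)]
\item every object is the union of its coherent subsheaves and has an injective hull;
\item an object $I$ is injective if and only if $\Hom(-,I)$ is exact on $\Coh X$;
\item every injective is a direct sum of indecomposable injectives, and two non-zero subobjects of an indecomposable injective have non-zero intersection.
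\end{enumerate}
From now on, ``injective'' for a sheaf means injective in $\qc(X)$. An extension of coherent sheaves is coherent, so
\begin{equation}
\label{ext1}
\Ext^1(F,I)=0\qquad\text{for $F$ coherent and $I$ injective.}
\end{equation}

\begin{defin}
An object $I$ of $\qc(X)$ is \emph{acyclic} if $\sExt^q(F,I)=0$ and $\Ext^q(F,I)=0$ for all coherent $F$ and all $q>0$.
\end{defin}

If all injectives are acyclic, then $\Phi_X$ is an equivalence. Indeed, embed $G$ in an injective $I$. A class of positive degree in $\Ext^q(F,G)$ dies in $I$, hence in some coherent subsheaf of $I$ containing $G$, and Lemma \ref{efface} applies.

For an analytic subset $Z$ with ideal $\ic$ and for $M\in\qc(X)$, we put
$$
\hc^q_Z(M)=\varinjlim_m\sExt^q(\oc_X/\ic^m,M)\in\qc(X).
$$
Its stalk at $x$ is the algebraic local cohomology module $H^q_{\ic_x}(M_x)$.

\subsection{Results from K\"ahler geometry}

The next two theorems are used only in Section \ref{kahler}.

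\begin{thm}[\cite{BS94}]
\label{bando}
Let $F$ be a stable reflexive sheaf of rank $r$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $m$. Then
$$\big(2rc_2(F)-(r-1)c_1(F)^2\big)\cdot\omega^{m-2}\geq0,$$
and if equality holds then $F$ is locally free.
\end{thm}

\begin{thm}
\label{structure}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}[\upshape (i)]
\item {\rm\cite{Kra75}} If $a(X)=0$, then $X$ has only finitely many prime divisors.
\item {\rm\cite{Cam81}} If $X$ is covered by a family of curves, then either $X$ is projective, or there is a dominant meromorphic map $X\dashrightarrow S$ with $0<\dim S<\dim X$.
\item {\rm\cite{HP16}} If $X$ is a simple threefold, then it is bimeromorphic to the quotient of a complex torus by a finite group.
\end{enumerate}
\end{thm}

\section{The comparison theorem}

\subsection{Reduction to torsion-free injectives}

Let $W$ be a variety. A coherent sheaf on $W$ is \emph{torsion} if its support is not $W$. An object of $\qc(W)$ is torsion if all its coherent subsheaves are torsion, and \emph{torsion-free} if no non-zero one is. We call a torsion-free injective of $\qc(W)$ a \emph{generic injective}. The injective hull of a torsion-free object is a generic injective.

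\begin{proposition}
\label{reduction}
Let $X$ be a compact complex space. Suppose that on every subvariety $W\subseteq X$ all generic injectives are acyclic. Then $\Phi_X$ is an equivalence.
\end{proposition}

\begin{proof}
It suffices to prove that an indecomposable injective $I\in\qc(X)$ is acyclic. Choose a non-zero coherent $G\subset I$ with minimal support $W$, and let $\ic$ be the ideal of $W$. The set $W$ is irreducible. Indeed, if $W=W_1\cup W_2$ with $W_1\neq W$, then for large $m$ the sheaf $\ic_{W_2}^mG$ is supported in $W_1$. It is therefore zero, so $W=W_2$.

Let $G\subset G'\subset I$ with $G'$ coherent. By the Artin--Rees lemma and compactness, $\ic^mG'\cap G=0$ for large $m$, hence $\ic^mG'=0$. So every stalk of $I$ is an $\ic$-power torsion module. Such a module has a resolution by $\ic$-power torsion injective modules over the local ring. It follows that $\varinjlim_m\sExt^q(\ic^mF,I)=0$ for all $q\geq0$ and all coherent $F$. Therefore
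\begin{equation}
\label{limit}
\sExt^q(F,I)=\varinjlim_m\sExt^q(F/\ic^mF,I).
\end{equation}
The local-to-global spectral sequence gives the same formula for $\Ext^q$.

Put $E^q=\sExt^q(\oc_W,I)\in\qc(W)$. The sheaf $E^0$ is injective on $W$ by adjunction, and it is torsion-free by the minimality of $W$. So it is acyclic on $W$. For $F$ coherent on $W$ we have the change of rings spectral sequences
$$
\sExt^p_W(F,E^q)\Rightarrow\sExt^{p+q}_X(F,I),\qquad
\Ext^p_W(F,E^q)\Rightarrow\Ext^{p+q}_X(F,I).
$$
The second gives an exact sequence
$$
\Ext^1_X(F,I)\longrightarrow\Hom_W(F,E^1)\longrightarrow\Ext^2_W(F,E^0).
$$
Both outer terms vanish for every $F$, so $E^1=0$.

Assume $E^1=\dots=E^q=0$, with $q\geq1$. The spectral sequences show that $\sExt^q_X(F,I)$ and $\Ext^q_X(F,I)$ vanish for $F$ coherent on $W$. Taking extensions and using (\ref{limit}), we see that they vanish for every coherent $F$ on $X$. In particular $E^{q+1}=\sExt^q_X(\ic,I)=0$. We conclude by induction on $q$.
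\end{proof}

\begin{lem}
\label{formal}
Let $J$ be a generic injective on a variety $W$.
\begin{enumerate}[\upshape (i)]
\item For $F$ coherent, $\sHom(F,J)$ is a generic injective.
\item If $g:W\to S$ is a surjection of varieties, $g_*J$ is a generic injective.
\item If $t$ is a non-zero section of a line bundle $L$, then $t:J\to J\otimes L$ is an isomorphism.
\item For every proper analytic subset $Z$, we have $\hc^0_Z(J)=\hc^1_Z(J)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On coherent sheaves, $\Hom(-,J)$ is exact and kills torsion sheaves. The functors $-\otimes F$ and $g^*$ preserve torsion sheaves, and their higher derived functors take torsion values. So (i) and (ii) follow by adjunction.

A monomorphism from $J$ to a torsion-free object splits, so it is an isomorphism if its cokernel is torsion. Applying this to $J\to J\otimes L$ and to $J\to\sHom(\ic_Z^m,J)$ gives (iii) and (iv).
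\end{proof}

We split acyclicity into a local and a global condition on $W$:
\begin{itemize}
\item[(T)] $R\sHom(T,J)=0$ for all torsion coherent $T$ and all generic injectives $J$;
\item[(H)] $H^q(W,J)=0$ for all $q>0$ and all generic injectives $J$.
\end{itemize}

\begin{lem}
\label{TH}
\begin{enumerate}[\upshape (i)]
\item If $W$ satisfies {\rm(T)} and {\rm(H)}, its generic injectives are acyclic.
\item Let $\pi:W'\to W$ be a modification, and assume that $W'$ satisfies {\rm(T)}. Then $W$ satisfies {\rm(T)} if and only if $R^q\pi_*J'=0$ for all $q>0$ and all generic injectives $J'$ on $W'$. In that case, {\rm(H)} for $W'$ implies {\rm(H)} for $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a bounded below complex whose cohomology sheaves are torsion objects of $\qc(W)$. If $R\sHom(T,C)=0$ for all torsion coherent $T$, then $C=0$. Otherwise we could take for $T$ a non-zero coherent subsheaf of the lowest non-zero cohomology sheaf.

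(i) Let $F$ be coherent and $C=\tau_{\geq1}R\sHom(F,J)$. Its cohomology is torsion, because $F$ is generically locally free. By (T) we have
$$
R\sHom(T,R\sHom(F,J))=R\sHom(F,R\sHom(T,J))=0.
$$
Also $R\sHom(T,\sHom(F,J))=0$, by (T) and Lemma \ref{formal}(i). Hence $C=0$. Then $\Ext^q(F,J)=H^q(W,\sHom(F,J))$, which vanishes for $q>0$ by (H).

(ii) For $T$ torsion, $L\pi^*T$ has torsion coherent cohomology. Thus
$$
R\sHom(T,R\pi_*J')=R\pi_*R\sHom(L\pi^*T,J')=0.
$$
If $W$ satisfies (T), then Lemma \ref{formal}(ii) and the first paragraph give $\tau_{\geq1}R\pi_*J'=0$.

Conversely, suppose these higher direct images vanish. Given a generic injective $J$ on $W$, let $J'$ be the injective hull of $\pi^*J$ modulo torsion. The map $J\to\pi_*J'$ has torsion kernel, so it is a monomorphism. Hence $J$ is a direct summand of $\pi_*J'=R\pi_*J'$. This gives (T) for $W$ and the assertion about (H).
\end{proof}

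\subsection{Fibrations of relative dimension at most two}

Throughout this subsection, $f:W\to B$ is a surjection from a variety onto a projective variety, with $\dim W-\dim B\leq2$. We allow $B$ to be a point. Let $K=\mathbb{C}(B)$ and let $L$ be ample on $B$. An analytic subset of $W$ is \emph{horizontal} if it maps onto $B$, and \emph{vertical} otherwise.

We say that $M\in\qc(W)$ is \emph{localized} if $t:M\to M\otimes f^*L^m$ is an isomorphism for every non-zero $t\in H^0(B,L^m)$ and every $m\geq0$. The field $K$ then acts on $M$. Generic injectives are localized by Lemma \ref{formal}(iii). Localized objects are stable under kernels, cokernels, filtered colimits, $F\otimes-$ and $\sExt^q(F,-)$. A coherent sheaf with vertical support is killed by some $t$. Hence a localized object has no non-zero coherent subsheaf with vertical support.

For $G$ coherent, let $G_K$ be the colimit of the sheaves $G\otimes f^*L^m$ under multiplication by all such sections $t$. It is localized, and if $G$ lies in a localized object $M$, then so does $G_K$.

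If $M$ is localized, so is $R^qf_*M$ on $B$. Serre's vanishing theorem shows that a localized object on $B$ has no higher cohomology. Therefore
\begin{equation}
\label{leray}
H^q(W,M)=H^0(B,R^qf_*M).
\end{equation}
In particular,
$$
h^q(G):=H^q(W,G_K)
$$
is the generic stalk of the algebraic coherent sheaf corresponding to $R^qf_*G$. It is a finite-dimensional vector space over $K$.

\begin{proposition}
\label{propT}
The variety $W$ satisfies {\rm(T)}.
\end{proposition}

\begin{proof}
Let $J$ be a generic injective and let $Z\neq W$ be a subvariety with ideal $\ic$. We first prove that
\begin{equation}
\label{onepoint}
\text{there is a point $x\in Z$ with $\hc^q_Z(J)_x=0$ for all $q$.}
\end{equation}

If $Z$ is vertical, then $\hc^q_Z(J)=0$ because it is localized. So let $Z$ be horizontal. It has codimension $1$ or $2$. Near a suitable point $x\in Z$, it is therefore the zero set of that many functions. In codimension $1$, (\ref{onepoint}) follows from Lemma \ref{formal}(iv). In codimension $2$, write $Z=\{u=v=0\}$ near $x$. Only the degree $q=2$ remains to be treated.

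In this case $Z\to B$ is generically finite. Let $M$ be localized and supported on $Z$. For $p>0$ the sheaf $R^pf_*M$ is torsion and localized, hence zero. So $H^p(W,M)=0$ by (\ref{leray}). If $M\neq0$, it contains a coherent sheaf with support $Z$, whose direct image has positive rank, so $H^0(W,M)\neq0$. Thus $H^0$ is exact and faithful on localized objects supported on $Z$.

Let $G\subset J$ be coherent. By the previous paragraph,
$$
H^0(W,\hc^2_Z(G_K))=\varinjlim_m\Ext^2(\oc_W/\ic^m,G_K),
$$
and this space maps $K$-linearly to $h^2(G)$. An element of the kernel comes from $\Ext^1(\ic^m,G_K)$ for some $m$. By (\ref{ext1}) it dies in $H^0(W,\hc^2_Z(J))$. Consequently the image $N$ of $\hc^2_Z(G_K)\to\hc^2_Z(J)$ satisfies
$$
\dim_KH^0(W,N)\leq\dim_Kh^2(G)<\infty.
$$
Now $N$ is the increasing union of the localized objects $\sHom(\oc_W/\ic^k,N)$. One of them contains all global sections of $N$, and therefore equals $N$. So $\ic^kN=0$ for some $k$.

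On the other hand, multiplication by $u$ is surjective on the top local cohomology module $H^2_{(u,v)}((G_K)_x)$, hence on its quotient $N_x$. Therefore $N_x=0$. As $G$ varies, the sheaves $N$ exhaust $\hc^2_Z(J)$. This proves (\ref{onepoint}).

We now prove $R\sHom(T,J)=0$ by induction on the dimension of the support of $T$. After filtering $T$, we may assume that its support is a subvariety $Z$. At each point $y$ we have
$$
R\Hom(T_y,J_y)=R\Hom(T_y,R\Gamma_{\ic_y}J_y),
$$
so it suffices to show that $\hc^q_Z(J)=0$ for all $q$. Suppose not. Take the least $q$ with $\hc^q_Z(J)\neq0$, and a non-zero coherent $T'\subset\hc^q_Z(J)$. The same formula for $T'$ gives $\sExt^q(T',J)\neq0$. But the support of $T'$ is a proper subset of $Z$ by (\ref{onepoint}). This contradicts the induction hypothesis.
\end{proof}

\begin{proposition}
\label{propH}
The variety $W$ satisfies {\rm(H)}.
\end{proposition}

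\begin{proof}
Let $J$ be a generic injective. We have $H^1(W,J)=0$ by (\ref{ext1}). For $q>\dim W-\dim B$, the sheaf $R^qf_*J$ is torsion and localized, so $H^q(W,J)=0$. It remains to treat $H^2$ when the relative dimension is $2$.

By Proposition \ref{propT} and Lemma \ref{TH}(ii), we may replace $W$ by any modification. So we assume that $W$ is smooth. After Stein factorization, we also assume that $f$ has connected fibres. Let $\omega_W$ be the canonical bundle. If $G$ is coherent and locally free outside a vertical set, cup product gives a pairing
\begin{equation}
\label{duality}
h^q(G)\times h^{2-q}(G^*\otimes\omega_W)\longrightarrow h^2(\omega_W)\simeq K.
\end{equation}
It is perfect, by generic base change and Serre duality on a general fibre.

\medskip
\noindent\emph{Case 1: $W$ has a proper horizontal subvariety.} After a further modification, there is a horizontal prime divisor $E$. The sheaf $J$ is the union of its reflexive coherent subsheaves, since an inclusion $G\subset J$ extends to an inclusion of $G^{**}$. A reflexive $G$ is locally free outside a set of codimension at least $3$, which is vertical. By (\ref{duality}), $h^2(G(mE))$ is dual to $h^0(G^*\otimes\omega_W(-mE))$.

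These last spaces are finite-dimensional and decrease with $m$. Their intersection is zero, because a non-zero section has finite order along $E$. Hence $h^2(G(mE))=0$ for large $m$. By Lemma \ref{formal}(iii), the inclusion $G\subset J$ factors through $G(mE)_K$. Thus $H^2(W,J)=0$.

\medskip
\noindent\emph{Case 2: every proper subvariety of $W$ is vertical.} Now every coherent sheaf $U$ is locally free outside a vertical set. For localized $M$ this gives
$$
U\otimes M=\sHom(U^*,M),\qquad\Ext^q(U,M)=H^q(W,U^*\otimes M).
$$
In particular, Lemma \ref{formal}(i) and (\ref{ext1}) give
\begin{equation}
\label{tensor}
H^1(W,U\otimes J')=0\qquad\text{for every generic injective }J'.
\end{equation}

Suppose that $H^2(W,J)=\varinjlim_{G\subset J}h^2(G)$ is non-zero, and choose a non-zero $K$-linear form on it. By (\ref{duality}) this form is a compatible family of morphisms $G\to(\omega_W)_K$, that is, a non-zero morphism $\phi:J\to(\omega_W)_K$. Fix a coherent $G\subset J$ with $\phi|_G\neq0$ and put $P=G^*\otimes\omega_W$. We regard $\phi|_G$ as a monomorphism $\sigma:\oc_W\to P_K$.

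For any coherent $U$, the map $h^1(U\otimes G)\to h^1(U\otimes\omega_W)$ induced by $\phi$ factors through $H^1(W,U\otimes J)$, so it is zero. By (\ref{duality}) its transpose is the map
\begin{equation}
\label{kills}
\sigma_*:\Ext^1(U,(\oc_W)_K)\longrightarrow\Ext^1(U,P_K),
\end{equation}
which is therefore zero for every $U$.

Let $I$ be the injective hull of $\oc_W$, and let $\oc_W\subset V\subset I$ with $V$ coherent. Taking $U=V/\oc_W$ in (\ref{kills}), we see that $\sigma$ extends to a morphism $V\to P_K$. Its kernel meets $\oc_W$ trivially. Since $\oc_W\subset I$ is an essential extension, the kernel is zero. Hence $\operatorname{rk}V\leq\operatorname{rk}P$.

Choose $V$ of maximal rank. Then $I/V_K$ is torsion and localized, so $I=V_K$. By (\ref{tensor}), $h^1(U\otimes V^*\otimes V)=0$ for every coherent $U$. The identity of $V$ and the trace divided by $\operatorname{rk}V$ make $U_K$ a direct summand of $(U\otimes V^*\otimes V)_K$. So $h^1(U)=0$ for every coherent $U$.

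Taking $U=\oc_W$ and $U=\Omega^1_{W/B}$, we find that a general fibre of $f$ is a smooth compact surface with $h^{0,1}=h^{1,1}=0$. No such surface exists. Indeed $h^{0,1}=(b_1+1)/2$ when $b_1$ is odd, and $h^{1,1}=b^-+1$ when $b_1$ is even \cite[IV.2]{BHPV04}. Therefore $H^2(W,J)=0$.
\end{proof}

\begin{rem}
Case 2 adapts the idea of Sullivan's theorem \cite{Sul72} that, in characteristic zero, an affine group scheme with a non-zero invariant integral is linearly reductive. The morphism $\phi$ plays the role of the integral.
\end{rem}

\subsection{Spaces of large algebraic dimension}

\begin{thm}
\label{generic}
A variety $W$ with $a(W)\geq\dim W-2$ satisfies {\rm(T)} and {\rm(H)}. In particular its generic injectives are acyclic.
\end{thm}

\begin{proof}
Let $W'\subset W\times\mathbb{P}^{a(W)}$ be the graph of a dominant meromorphic map, with projections $\pi:W'\to W$ and $f:W'\to\mathbb{P}^{a(W)}$. By Propositions \ref{propT} and \ref{propH}, $W'$ satisfies (T) and (H).

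Let $J'$ be a generic injective on $W'$ and let $G\subset J'$ be coherent. The inclusion factors through $G\otimes f^*\oc(m)$ for every $m\geq0$. Since $f^*\oc(1)$ is $\pi$-ample, we have $R^q\pi_*(G\otimes f^*\oc(m))=0$ for $q>0$ and large $m$. Hence $R^q\pi_*J'=0$ for $q>0$, and Lemma \ref{TH} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ueno}, every subvariety $W\subseteq X$ satisfies $a(W)\geq\dim W-2$. Apply Theorem \ref{generic} and Proposition \ref{reduction}.
\end{proof}

Corollary \ref{low} is a special case.

\section{Derived categories of K\"ahler manifolds}
\label{kahler}

\subsection{Tori and sharpness of the bound}

We consider complex tori $A$ of dimension $m\geq3$ with the following property:
\begin{itemize}
\item[$(\ast)$] $A$ has no proper subvariety of positive dimension, and no non-zero rational $(2,2)$-class $\gamma$ such that $\gamma\cdot\omega^{m-2}\geq0$ for all K\"ahler classes $\omega$.
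\end{itemize}
A very general torus satisfies $(\ast)$, since it has no non-zero rational $(k,k)$-class for $0<k<m$.

\begin{lem}
\label{three torus}
A three-dimensional torus with no proper subvariety of positive dimension satisfies $(\ast)$.
\end{lem}

\begin{proof}
Write $A=V/\Lambda$ and let $\gamma\neq0$ be as in $(\ast)$. By Poincar\'e duality, $\gamma$ is an element of $\bigwedge^2\Lambda_{\mathbb{Q}}$. It is thus a rational alternating form on the real dual of $V$, invariant under the complex structure. Letting $\omega$ tend to $i\ell\wedge\bar\ell$ for complex linear forms $\ell$, we see that the associated Hermitian form is semipositive.

The annihilator of its kernel is a non-zero rational complex subspace of $V$. This subspace defines a subtorus, so it equals $V$. Hence $\gamma$ polarizes the dual torus. Then $A$ is projective and contains curves, a contradiction.
\end{proof}

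The proof of the next lemma follows the method of \cite{Voi02}.

\begin{lem}
\label{nowhere}
If $A$ satisfies $(\ast)$, then every reflexive sheaf $G$ on $A$ is locally free, and every non-zero section of $G$ vanishes nowhere.
\end{lem}

\begin{proof}
We use induction on the rank $r$. Suppose first that $G$ has no coherent subsheaf of rank strictly between $0$ and $r$. Then $G$ is stable for every K\"ahler class. By Theorem \ref{bando} and $(\ast)$, the class $2rc_2(G)-(r-1)c_1(G)^2$ vanishes, and $G$ is locally free. If $G$ has a non-zero section, then $r=1$. The section vanishes nowhere because $A$ has no divisors.

Otherwise there is an exact sequence $0\to G_1\to G\to Q\to0$ with $G_1$ reflexive, $Q$ torsion-free, and both of smaller rank. By induction $G_1$ and $Q^{**}$ are locally free. Moreover $Q=Q^{**}$ outside a finite set. On a small punctured ball the sequence splits, since $H^1(\oc)$ vanishes there for $m\geq3$. By reflexivity, $G\simeq G_1\oplus Q^{**}$ on the whole ball. So $G$ is locally free, and $G_1$ is a subbundle with quotient $Q=Q^{**}$. A non-zero section of $G$ either has non-zero image in $Q$ or is a section of $G_1$. In both cases it vanishes nowhere, by induction.
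\end{proof}

\begin{proposition}
\label{failure}
Let $A$ be a torus of dimension $m$ satisfying $(\ast)$. Let $X$ be a compact complex manifold of dimension $m$ with a dominant meromorphic map $A\dashrightarrow X$. Then for every compact complex manifold $Y$, the functor $\Phi_{X\times Y}$ is neither full nor essentially surjective.
\end{proposition}

\begin{proof}
Choose $x\in A$ near which the map is a local biholomorphism, and let $p\in X$ be its image. We claim that a global section $s$ of a coherent sheaf $G$ on $X$ is torsion if its germ at $p$ lies in $\mf_pG_p$. Let $\mu$ and $\nu$ be the projections from the graph to $A$ and $X$. Then $s$ induces a section of $(\mu_*\nu^*G)^{**}$ which vanishes at $x$. This section is zero by Lemma \ref{nowhere}, and the claim follows.

Put $Z=\{p\}\times Y$. The Koszul complex of local coordinates at $p$ gives a natural identification
$$
\sExt^m(\oc_Z,G)=G/\ic_ZG
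$$
for $G$ coherent on $X\times Y$. It also gives $\sExt^q(\oc_Z,\oc_{X\times Y})=0$ for $q\neq m$. So there is a class $\xi\in\Ext^m(\oc_Z,\oc_{X\times Y})$ corresponding to $1\in H^0(Z,\oc_Z)$.

Suppose that a monomorphism $s:\oc_{X\times Y}\to G$ kills $\xi$. Then $s$ is a section of $\ic_ZG$. Choose $y\in Y$ such that $X\times\{y\}$ meets the dense open set where $G$ is locally free and $s$ does not vanish. The restriction of $s$ to $X\times\{y\}$ is not torsion, which contradicts the claim. So $\xi$ is not effaceable, and Lemma \ref{efface} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $A$ be a very general torus of dimension $n-a\geq3$. Let $X_0$ be its Kummer manifold, obtained by blowing up the $2$-torsion points and dividing by $\pm1$. It is smooth, K\"ahler and simply connected, and $a(X_0)=0$. Put $X=X_0\times\mathbb{P}^a$. Then $a(X)\geq a$, and Theorem \ref{ueno} applied to $X_0\subset X$ gives $a(X)\leq a$. We conclude by Proposition \ref{failure}.
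\end{proof}

\begin{rem}
On a torus $A$ satisfying $(\ast)$, the two triangulated categories are not even abstractly equivalent. Any monomorphism from a vector bundle $V$ to a coherent sheaf $G$ gives a monomorphism $V\to G^{**}$. By Lemma \ref{nowhere}, applied to exterior powers, its cokernel is a vector bundle. Dimension shifting then shows that $\Hom(\oc_p,V[q])=0$ in $D^b(\Coh A)$ for every $q$, although $\Hom(\oc_A,\oc_p)\neq0$. In $\Dc(A)$, Serre duality \cite[\S5.1]{BVdB03} makes $\Hom(F,G)$ dual to $\Hom(G,F[m])$ for all objects $F$ and $G$.
\end{rem}

\subsection{K\"ahler threefolds}

Some threefolds of algebraic dimension zero are covered neither by Theorem \ref{main} nor by Proposition \ref{failure}. We treat them by mapping them onto a surface.

\begin{lem}
\label{surface}
Let $X$ be a smooth compact K\"ahler threefold with $a(X)=0$ which is not simple. Then there is a surjective holomorphic map $g:X\to S$ onto a normal surface which contains no curves.
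\end{lem}

\begin{proof}
The cycle space of $X$ has countably many components, all compact. Since $X$ is not simple and has only finitely many prime divisors, it is covered by a family of curves. By Theorem \ref{structure}(ii) and the equality $a(X)=0$, there is a dominant meromorphic map from $X$ to a smooth surface $S'$ with $a(S')=0$.

The surface $S'$ is K\"ahler, because it is dominated by $X$. By the classification of surfaces \cite{BHPV04}, we may take it to be a torus or a K3 surface. In the first case it has no curves, and we put $S=S'$. In the second case it has finitely many curves, with negative definite intersection matrix, and we let $S$ be their contraction.

Resolve $X\dashrightarrow S$ by a projective modification $X'\to X$. Its fibres are connected and projective, so their images in $S$ are connected and Moishezon. Since $S$ has no curves and is not Moishezon, these images are points. Hence $X\dashrightarrow S$ is holomorphic.
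\end{proof}

\begin{proposition}
\label{over surface}
Let $g:X\to S$ be a surjective holomorphic map from a smooth compact threefold onto a two-dimensional variety which contains no curves. Then $\Phi_X$ is an equivalence.
\end{proposition}

\begin{proof}
Theorem \ref{generic} applies to $S$ and to all proper subvarieties of $X$. By Proposition \ref{reduction} and Lemma \ref{TH}(i), it remains to check (T) and (H) for $X$. Let $J$ be a generic injective on $X$.

Fix $s\in S$ and let $I$ be the injective hull of $\oc_S$. By (T) on $S$, we have $R\Hom(\oc_{S,s}/\mf_s,I_s)=0$. The Koszul complex $C$ on generators of $\mf_s$ has cohomology of finite length, so $R\Hom(C,I_s)=0$. In top degree this says that $I_s=\mf_sI_s$. Hence there are a coherent sheaf $\oc_S\subset P\subset I$ and a neighbourhood $U$ of $s$ on which
$$
1=\sum_ia_ip_i,\qquad a_i\in\oc_S(U),\quad a_i(s)=0,\quad p_i\in P(U).
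$$
The map $J\to J\otimes g^*P$ has torsion kernel, so it is a monomorphism. It therefore has a retraction $\rho$. Put $\phi_i=\rho(\,\cdot\otimes p_i)$. On $g^{-1}(U)$ we obtain
\begin{equation}
\label{identity}
\mathrm{id}_J=\Big(\sum_ia_i\phi_i\Big)^k\qquad\text{for every }k\geq1.
\end{equation}
The endomorphisms $\phi_i$ commute with the functions $a_i$. So any element killed by $\mf_s^k$ in $(R^qg_*J)_s$, or in a stalk of $\sExt^q(T,J)$ over $s$, is zero.

We check (T). We may assume that $T$ has irreducible support $Z$. If $Z$ is a divisor, then $T$ is killed by the canonical section of $\oc_X(kZ)$ for some $k$. So $\sExt^q(T,J)=0$ for all $q$, by Lemma \ref{formal}(iii). Otherwise $g(Z)$ is a point $s$. Then $T$ is killed by a power of $\mf_s$, and (\ref{identity}) gives the vanishing.

We check (H). For $G$ coherent and $q\geq2$, the sheaf $R^qg_*G$ is supported on a proper analytic subset of $S$, which is finite. By (\ref{identity}) we get $R^qg_*J=0$ for $q\geq2$. For $F$ coherent on $S$, there is an exact sequence
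$$
\Ext^1(F,Rg_*J)\longrightarrow\Hom(F,R^1g_*J)\longrightarrow\Ext^2(F,g_*J).
$$
The last term vanishes, because $g_*J$ is a generic injective on $S$. The first term is $\Ext^1(Lg^*F,J)$. By (T) on $X$ it equals $\Ext^1(g^*F,J)$, which vanishes by (\ref{ext1}). Hence $R^1g_*J=0$. Therefore $H^q(X,J)=H^q(S,g_*J)=0$ for all $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefold}]
Clearly (i) implies (ii) and (iii).

Assume (iv). If $a(X)\geq1$, then (i) follows from Theorem \ref{main}. If $a(X)=0$, it follows from Lemma \ref{surface} and Proposition \ref{over surface}.

Finally, let $X$ be simple. By Theorem \ref{structure}(iii) there is a dominant meromorphic map $A\dashrightarrow X$ from a three-dimensional torus. This torus has no proper subvariety of positive dimension, since the images of its translates would pass through a general point of $X$. By Lemma \ref{three torus}, $A$ satisfies $(\ast)$. Proposition \ref{failure}, with $Y$ a point, shows that both (ii) and (iii) fail.
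\end{proof}

\end{document}
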